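# Murphy's law on the boundary of the moduli space of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singularities of the stable compactification of the moduli space of smooth hypersurfaces of degree $d$ in $\mathbb P^r$, for fixed $r\ge 3$. We show that every singularity type defined over $\mathbb Q$ appears on it once $d$ is large, and that the types which appear on the closure of the smooth locus are exactly the reduced equidimensional ones. The same holds for pairs, including plane curves with any fixed coefficient. We also prove Murphy's law for the Hacking–Keel–Tevelev moduli space of line arrangements.

## 1. Introduction

The moduli spaces of stable varieties and stable pairs of Kollár, Shepherd-Barron and Alexeev play the role of $\overline M_{g,n}$ in higher dimensions. Vakil [Vak] showed that they satisfy Murphy's law: every singularity type occurs, already at smooth surfaces. His theorem does not apply to surfaces in $\mathbb P^3$, plane curves, or lines in general position. These objects are unobstructed, so any singularity of their moduli stacks is created by compactifying. This paper determines which singularities are created for hypersurfaces.

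For $r\ge3$ and $d>r+1$, let $\overline M_{r,d}$ be the connected component of the moduli stack of stable varieties that contains the smooth hypersurfaces of degree $d$ in $\mathbb P^r$. Its *main component* $\overline M^{\rm main}_{r,d}$ is the reduced closure of the locus of smooth hypersurfaces. We consider singularities up to smooth factors (Definition 2.1). Only types defined over $\mathbb Q$ can occur, and those on the main component must be reduced and equidimensional. Our first theorem says that there is no other restriction.

**Theorem 1.1** (see Theorem 6.3). *Fix $r\ge3$ and a singularity type $\tau$ defined over $\mathbb Q$. For all sufficiently large $d$:*

1. *$\tau$ appears on $\overline M_{r,d}$;*
2. *if $\tau$ is reduced and equidimensional, then $\tau$ appears on $\overline M^{\rm main}_{r,d}$.*

*It appears at a simple normal crossing variety without automorphisms, so both statements also hold for the coarse moduli spaces.*

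Choosing particular types gives the following.

**Corollary 1.2.** *For large $d$, the closure of the locus of smooth surfaces of degree $d$ in $\mathbb P^3$ in the moduli space of stable surfaces is not normal, and its normalization is not Cohen–Macaulay. The space $\overline M_{3,d}$ is not reduced, and its number of irreducible components tends to infinity with $d$.*

One can also compactify using the pairs $(\mathbb P^r,\beta D)$. For plane quartics and $\beta=1$, Hassett [Has] recovered $\overline M_3$. For plane curves and $\beta$ slightly larger than $3/d$, Hacking [Hac] proved that the stack is smooth when $3\nmid d$. Chen–Lee–Soo [CLS] proved smoothness of the analogous space for $\mathbb P^3$ at threefolds with canonical singularities. The situation changes when $\beta d$ is large.

**Theorem 1.3** (see Theorem 6.3). *Fix $r\ge2$ and $\tau$. There is a constant $C$ such that, for all rational $0<\beta\le1$ with $\beta d\ge C$, both parts of Theorem 1.1 hold for the moduli of stable pairs containing the pairs $(\mathbb P^r,\beta D)$ with $D$ smooth of degree $d$.*

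Our last application is to the moduli space $\overline M(\mathbb P^2,n)$ of stable line arrangements of weight one [HKT]. Ascher and Gallardo [AG] found a smooth slice of this space, and recorded the expectation that the whole space satisfies Murphy's law. Lafforgue [Laf] and Keel–Tevelev [KT] showed that boundary *strata* can be arbitrarily singular, and [HKT] showed that the space can be reducible. We prove the statement for the scheme itself.

**Theorem 1.4** (see Theorem 7.2). *Every singularity type defined over $\mathbb Q$ appears on $\overline M(\mathbb P^2,n)$ for all sufficiently large $n$.*

### 1.1. Method of proof of Theorem 1.1

We start with a line arrangement, and degenerate $\mathbb P^r$ by blowing up its intersection points $p$ and then its lines $L$ in the central fiber. The result is a Mustafin degeneration [Mus], which we describe by linear algebra, following Faltings [Fal] and [KT]. The main step (Theorem 4.2) is to compute a versal deformation space of the central fiber. If $\phi_{pL}=0$ expresses that $p$ lies on $L$, the equations are
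$$t_p=\lambda_{pL}t_L,\qquad \phi_{pL}=t_L\,u_{pL},$$
where the $t$'s are smoothing parameters and $\lambda,u$ are gluing parameters.

For general $\lambda$ the first equations force $t=0$, as in Friedman's theory of d-semistability [Fri]. What remains is the realization space of the arrangement, which is arbitrary by Mnëv's theorem [LV]. The smoothing component is instead the deformation to the normal cone of the realization space. In Section 5 we show that such spaces contain every reduced equidimensional singularity, using a substitution from the proof of Tougeron's implicit function theorem [Tou].

Finally we add a sufficiently ample divisor and forget the ambient variety. Transferring singularities along smooth morphisms in this way is Vakil's strategy, and the last step is a form of the costability theorems of Horikawa [Hor] and Ran [Ran]. We do not make the bounds on $d$ and $n$ explicit.

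## 2. Definitions and basic properties

We work over $\mathbb C$. Artinian rings are local with residue field $\mathbb C$, and a small extension $A'\to A$ is a surjection whose kernel $J$ has length one.

**Definition 2.1.** Two pointed schemes have the same **singularity type** if their complete local rings become isomorphic after adjoining finitely many variables to each. A type is **defined over $\mathbb Q$** if it is represented by $(W_{\mathbb C},w)$, with $W$ of finite type over $\mathbb Q$ and $w\in W(\mathbb C)$.

Smooth morphisms preserve types.

We use the moduli theory of [Kol1, Chapter 8] and [Kol2]. Stable pairs $(X,\beta D)$ form a separated Deligne–Mumford stack over $\mathbb Q$, with projective coarse spaces once the dimension and volume are fixed. In a family, $X$ is flat, $K+\beta D$ is $\mathbb Q$-Cartier, and $D$ is a K-flat relative Mumford divisor. In particular $D$ is the closure of a relative Cartier divisor on an open set whose complement has codimension at least two in each fiber. Relative Cartier divisors on Gorenstein families satisfy all the conditions imposed on families.

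**Lemma 2.2.** *Let $(X,\beta D)$ be a stable pair with $X$ Gorenstein and $D$ Cartier, possibly empty. Its deformations as a stable pair over an Artinian ring $A$ are the flat deformations $X_A$ together with a relative Cartier divisor lifting $D$.*

*Proof.* We must show that $D_A$ is Cartier in any deformation as a stable pair. Since $\omega_{X_A/A}$ is invertible, some multiple of $D_A$ is Cartier. Work on a small affine open set, and let $U_A$ be the locus where $D_A$ is Cartier.

As $X$ is $S_2$, functions on $U_A$ extend to $X_A$, so units on $U_A$ lift along small extensions. The kernel of $\operatorname{Pic}U_A\to\operatorname{Pic}U$ therefore has a finite filtration whose quotients are subgroups of $H^1(U,\mathcal O)$, and it is torsion free. The class of $D_A$ is a torsion element of this kernel. Hence $D_A|_{U_A}$ is cut out by one function, whose extension cuts out $D_A$. ∎

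**Lemma 2.3.** *Let $X$ be a connected, reduced, projective local complete intersection. Let $D\neq\emptyset$ be an effective Cartier divisor with ideal $\mathcal I$, and suppose that*
$$H^0(\mathcal I)=H^1(\mathcal I)=\operatorname{Ext}^2(\Omega_X,\mathcal I)=0.$$
*Let $D_A\subset X_A$ be a flat deformation, and let $D'$ be a flat lift of $D_A$ along a small extension $A'\to A$. Then the inclusion lifts to $D'\subset X'$ for some flat lift $X'$ of $X_A$.*

*Proof.* The sheaf $\mathcal O_{X_A}\times_{\mathcal O_{D_A}}\mathcal O_{D'}$ is a square-zero extension of $A'$-algebras of $\mathcal O_{X_A}$ by $J\otimes\mathcal O_D\cong\mathcal O_D$. By [Ill, III.1.2.3] it is classified by an element of $\operatorname{Ext}^1(\mathbb L_{X_A/A'},\mathcal O_D)$. The obstruction to lifting it to an extension by $\mathcal O_X$ lies in $\operatorname{Ext}^2(\mathbb L_{X_A/A'},\mathcal I)$.

By the transitivity triangle, this group sits between $\operatorname{Ext}^2(\Omega_X,\mathcal I)=0$ and $\operatorname{Ext}^2_A(\mathbb L_{A/A'},R\Gamma(\mathcal I))$. The latter vanishes because $\mathbb L_{A/A'}$ lies in degrees $\le-1$ and $R\Gamma(\mathcal I)$ lies in degrees $\ge2$.

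We obtain a square-zero extension $X'$ of $X_A$ by $\mathcal O_X$ that contains $D'$. A generator of $J$ maps to a global section of the ideal $\mathcal O_X$, and this section restricts to $1$ on $D$. So it equals $1$, which means that $X'$ is flat. ∎

## 3. Definition of the family $\mathcal X\to S$

Fix $r\ge2$. In this section we attach a family of degenerations of $\mathbb P^r$ to a line arrangement, and describe its fibers.

**Definition 3.1.** A **configuration** $\Gamma$ is a finite set of coplanar lines in $\mathbb P^r$, not all concurrent, together with all of their pairwise intersection points. A **flag** is a pair $(p,L)$ in $\Gamma$ with $p\in L$. We write $F$ for the set of flags, $\Gamma_0=\Gamma\sqcup\{0\}$, and $N=|\Gamma_0|$.

**Notation 3.2.** Put $k_p=1$ for points and $k_L=2$ for lines. In general coordinates, each $v\in\Gamma$ is the projectivized graph of an $(r+1-k_v)\times k_v$ matrix $M_v$. Let $T$ be an affine neighborhood of $[\Gamma]$ in the space of all tuples $(M_v)$, on which the elements stay distinct and no new incidences appear.

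Let $w_p=(1,M_p)$ be the vector representing $p$. Split it as $(w_p',w_p'')$, where $w'_p$ consists of the first two coordinates, and put
$$\phi_{pL}=w_p''-M_Lw_p'.$$
The **realization space** $Z\subset T$ is the subscheme defined by $\phi_{pL}=0$ for all flags.

**Definition 3.3.** Let $S\subset T\times\mathbb A^\Gamma\times(\mathbb G_m\times\mathbb A^{r-1})^F$, with coordinates $(M_v,t_v,\lambda_{pL},u_{pL})$, be defined by
$$t_p=\lambda_{pL}t_L,\qquad\phi_{pL}=t_Lu_{pL}\qquad\text{for all }(p,L)\in F.\tag{3.1}$$

The incidence graph of $\Gamma$ is connected, so the $t_v$ are unit multiples of each other. We write $t$ for any one of them. Their common zero scheme is
$$S_0=Z\times(\mathbb G_m\times\mathbb A^{r-1})^F.$$
Let $S^{\rm main}$ be the reduced closure of $S\setminus S_0$.

For $v\in\Gamma_0$, let $V_v=\mathcal O_S^{r+1}$ with basis $e_0,\dots,e_r$. For $v\in\Gamma$, define $a_v:V_v\to V_0$ and $b_v:V_0\to V_v$ by the following matrices, whose first block has size $k_v$:
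$$a_v=\begin{pmatrix}1&0\\M_v&t_v\end{pmatrix},\qquad b_v=\begin{pmatrix}t_v&0\\-M_v&1\end{pmatrix}.\tag{3.2}$$
For each flag define $c_{pL}:V_p\to V_L$ by
$$c_{pL}e_0=(w'_p,u_{pL}),\qquad c_{pL}e_i=\lambda_{pL}b_Le_i\quad(i\ge1).\tag{3.3}$$
By (3.1) we have $b_Lw_p=t_L(w'_p,u_{pL})$, and one checks on basis vectors that
$$a_vb_v=t_v,\qquad b_va_v=t_v,\qquad a_Lc_{pL}=a_p,\qquad c_{pL}b_p=\lambda_{pL}b_L.\tag{3.4}$$
We call the maps $a_v,b_v,c_{pL}$ the **arrows**.

**Definition 3.4.** The scheme $\mathcal X\to S$ parametrizes line subbundles $\ell_v\subset V_v$, for $v\in\Gamma_0$, such that $g(\ell_v)\subset\ell_w$ for every arrow $g:V_v\to V_w$. We put $H_v=\ell_v^{-1}$.

Thus $\mathcal X$ is closed in $\prod_v\mathbb P(V_v)$, and $\bigotimes_v H_v$ is relatively very ample.

For a subset $\Sigma\subset\Gamma$, define $\mathcal X^\Sigma\to S^\Sigma$ in the same way, using only the elements and flags in $\Sigma$. Let $C_v\subset\mathbb P(V_0)$ be the locus where $t=0$ and $\ell_0$ lies on $v$.

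**Lemma 3.5.** *Let $\Sigma$ be a single line, or a point $p$ together with some lines through it. Then $S^\Sigma$ is smooth, and $t=0$ is a smooth divisor on it. The scheme $\mathcal X^\Sigma$ is obtained from $\mathbb P^r\times S^\Sigma$ by blowing up $C_p$, if $p$ is present, and then the strict transforms of the $C_L$, which are disjoint.*

*Proof.* Equations (3.1) can be solved for $t_L$ and the first column of $M_L$. This proves the first assertion.

Suppose that $\Sigma=\{v\}$. After a change of basis in $V_0$ we have $a_v=\operatorname{diag}(1,t)$ and $b_v=\operatorname{diag}(t,1)$. Write $\ell_0=(x',x'')$ and $\ell_v=(\xi',\xi'')$. Away from $C_v=\{t=x''=0\}$, the conditions say exactly that $\ell_v=b_v\ell_0$. Near a point of $C_v$, normalize a coordinate of $x'$ to be $1$, and let $\xi_0$ be the corresponding coordinate of $\xi'$. The conditions become
$$\xi'=\xi_0x',\qquad t\xi''=\xi_0x'',\qquad(t,x'')\text{ is a multiple of }(\xi_0,\xi'').$$
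The second follows from the third, so we obtain the blow up of $C_v$.

Next let $\Sigma=\{p,L\}$, and put $t=t_p$ and $m=a_Le_1$. Use the bases
$$(w_p,m,e_2,\dots,e_r),\qquad(e_0,m,e_2,\dots,e_r),\qquad(c_{pL}e_0,e_1,\lambda e_2,\dots,\lambda e_r)$$
of $V_0$, $V_p$ and $V_L$. With blocks of sizes $1,1,r-1$, we get
$$b_p=\operatorname{diag}(t,1,1),\qquad c_{pL}=\operatorname{diag}(1,t,1),\qquad a_L=\operatorname{diag}(1,1,t).\tag{3.5}$$
Away from $C_p$ we have $\ell_p=b_p\ell_0$, and we are in the previous case. Near $C_p$, write $\ell_0=(1,y,y'')$ and $\ell_p=(\xi_0,\xi_1,\xi'')$, so that $(t,y,y'')$ is a multiple of $(\xi_0,\xi_1,\xi'')$. The conditions on $\ell_L=(\eta_0,\eta_1,\eta'')$ are
$$\eta_1=\eta_0y,\qquad t\eta''=\eta_0y'',\qquad(\xi_0,\xi'')\text{ is a multiple of }(\eta_0,\eta'').$$
Again the second follows from the third. So we are blowing up $\{\xi_0=\xi''=0\}$, which is the strict transform of $C_L$.

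For several lines, $\mathcal X^\Sigma$ is the fiber product of these blow ups over $\mathcal X^{\{p\}}$. Their centers are disjoint because distinct lines through $p$ have distinct directions. ∎

Let $\operatorname{St}(p)$ consist of $p$ and all lines of $\Gamma$ through it. Let $U_p\subset\mathbb P^r\times S$ be the complement of the $C_v$ with $v\notin\operatorname{St}(p)$. These open sets cover $\mathbb P^r\times S$, because every intersection point belongs to $\Gamma$.

Over $U_p$ we must have $\ell_v=b_v\ell_0$ for $v\notin\operatorname{St}(p)$. By (3.4), all conditions involving such a $v$ then follow from the others. Hence, for every $\Sigma\subset\Gamma$,
$$\text{the pullbacks of }\mathcal X^\Sigma\text{ and }\mathcal X^{\Sigma\cap\operatorname{St}(p)}\text{ agree over }U_p.\tag{3.6}$$

**Proposition 3.6.** *The morphism $\mathcal X\to S$ is flat and projective, and is étale locally of the form $z_1\cdots z_k=t$ in $\mathbb A^{r+1}_S$, with $k\le3$. Moreover:*

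1. *Over $S\setminus S_0$ the fibers are $\mathbb P^r$, and each $H_v$ restricts to $\mathcal O(1)$.*
2. *Over $S_0$ the family is a union of $N$ smooth families meeting transversally. The components $X_v$ of a fiber are indexed by $\Gamma_0$, and $X_v\to\mathbb P(V_v)$ is birational. If $r=2$, the double curves are rational.*

*Proof.* By (3.6), the family is locally pulled back from the families $\mathcal X^{\operatorname{St}(p)}$. In Lemma 3.5 each center is smooth over $\{t=0\}$, lies in one component of the divisor $t=0$, and is transversal to the others. This gives the local equations and flatness.

The components over $S_0$ are the strict transform of $\mathbb P^r$ and the exceptional divisors. The remaining assertions can be read off from the charts in Lemma 3.5. ∎

## 4. Versality of the family

We now show that $\mathcal X\to S$ accounts for all deformations of its fibers, by recovering the arrows from the cohomology of a deformation.

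**Lemma 4.1.** *Let $X$ be a fiber of $\mathcal X\to S$. The line bundles $\mathcal O_X$, $H_v$, and $\mathcal Hom(\ell_v,\ell_w)$ for an arrow $g:V_v\to V_w$, have no higher cohomology. Their spaces of sections are $\mathbb C$, $V_v^*$, and a line spanned by the map induced by $g$.*

*Proof.* A projective birational morphism $\rho$ of smooth varieties satisfies $R\rho_*\mathcal O=\mathcal O$. If both varieties are flat over a common base, the same holds on every fiber, by base change.

Each of our line bundles is pulled back along $\rho:X\to X^\Sigma$ for some flag $\Sigma=\{p,L\}$. By (3.6) and Lemma 3.5, over each $U_q$ the map $\rho$ is a fiber of such a morphism over $S^{\operatorname{St}(q)}$. So $R\rho_*\mathcal O_X=\mathcal O_{X^\Sigma}$, and we may replace $X$ by $X^\Sigma$.

The variety $\mathcal X^\Sigma$ is smooth, and $\mathrm{pr}_v:\mathcal X^\Sigma\to\mathbb P(V_v)=\mathbb P^r\times S^\Sigma$ is birational. Hence the derived pushforwards of $\mathcal O$ and $H_v$ are $\mathcal O$ and $\mathcal O(1)$.

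By (3.2) and (3.5), an arrow $g$ has the form $\operatorname{diag}(1,\dots,1,t,\dots,t)$ in suitable bases, with both entries occurring. So $g:\mathcal O(-1)\to V_w$ vanishes on a smooth subvariety $C\subset\mathbb P(V_v)$ of codimension at least two. The preimage of $C$ is the Cartier divisor $E$ on which $\ell_v\to\ell_w$ vanishes. Thus $\mathrm{pr}_v$ factors through the blow up of $C$, and $\mathcal Hom(\ell_v,\ell_w)=\mathcal O(E)$ is the pullback of the line bundle of the exceptional divisor. It follows that $R\,\mathrm{pr}_{v*}\mathcal O(E)=\mathcal O$, generated by the canonical section.

In each case the derived pushforward to $S^\Sigma$ is free and concentrated in degree zero. The lemma follows by base change. ∎

**Theorem 4.2.** *The family $\mathcal X\to S$ is versal at every point. That is, let $A'\to A$ be a small extension, let $\sigma\in S(A)$, and let $X'$ be a flat lift of $\sigma^*\mathcal X$ to $A'$. Then $X'\cong\sigma'^*\mathcal X$, as lifts, for some $\sigma'\in S(A')$ lifting $\sigma$.*

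*Proof.* Since $H^2(X,\mathcal O)=0$, the bundles $\ell_v$ lift to line bundles $\ell'_v$ on $X'$. By Lemma 4.1, the module $V'_v=H^0(X',\ell_v'^{-1})^*$ is free and lifts $V_v$, and $\ell'_v$ is a subbundle of $V'_v\otimes\mathcal O_{X'}$.

For each arrow, Lemma 4.1 also shows that $\operatorname{Hom}(\ell'_v,\ell'_w)$ is free of rank one, generated by any lift of the given map. Choose such lifts $\bar a_v,\bar b_v,\bar c_{pL}$.

The composite $\bar a_v\bar b_v$ is a scalar $t_v\in A'$. The composite $\bar a_L\bar c_{pL}$ is a multiple of $\bar a_p$ by an element of $1+J$, so after rescaling $\bar c_{pL}$ the two are equal. Finally, $\bar c_{pL}\bar b_p=\lambda_{pL}\bar b_L$ for a unit $\lambda_{pL}\in A'$. Taking global sections, we obtain linear maps $a_v,b_v,c_{pL}$ between the $V'_v$. They lift the given arrows, satisfy (3.4), and preserve the $\ell'_v$.

It remains to put these maps in normal form. Lift the basis of $V_0$ arbitrarily. For $v\in\Gamma$, compose $a_v$ with the projection to the first $k_v$ coordinates. This map is surjective. The vectors $b_ve_i$ with $i\ge k_v$ lie in its kernel, and they form a basis of the kernel because they do so over $A$. Complete them to a basis of $V'_v$ by lifting $e_0,\dots,e_{k_v-1}$ to vectors that map to the standard basis of $A'^{k_v}$. In this basis $a_v$ has the form (3.2) for some $M_v$, and the relations $a_vb_v=b_va_v=t_v$ force $b_v$ to have the form (3.2).

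For $i\ge1$ we have $b_pe_i=e_i$, so $c_{pL}e_i=\lambda_{pL}b_Le_i$. The relation $a_Lc_{pL}e_0=w_p$ says that $c_{pL}e_0=(w'_p,u_{pL})$ for some $u_{pL}$ with $\phi_{pL}=t_Lu_{pL}$. Also
$$t_p=a_Lc_{pL}b_p=\lambda_{pL}t_L.$$

We have constructed a lift $\sigma'\in S(A')$. The subbundles $\ell'_v$ define a morphism $X'\to\sigma'^*\mathcal X$ which is the given isomorphism over $A$. Both schemes are flat, so it is an isomorphism. ∎

We will use this result with divisors added. Let $\mathcal L_1,\dots,\mathcal L_n$ be line bundles on $\mathcal X$ that are globally generated and have no higher cohomology on each fiber. Their linear systems form projective bundles over $S$.

In the product of these bundles, let $P$ be the locus where the divisors $D_1,\dots,D_n$ are smooth on every stratum of $X$ and meet transversally there. It is open, by the local equations in Proposition 3.6. By Bertini's theorem, $P\to S$ is smooth and surjective with irreducible fibers.

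**Corollary 4.3.** *The family over $P$ is versal for flat deformations of $X$ together with relative Cartier divisors lifting the $D_i$.*

*Proof.* By Theorem 4.2 we may assume that the given lift of $X$ is $\sigma'^*\mathcal X$. Since $H^1(X,\mathcal O)=0$, a lift $D'_i$ of $D_i$ satisfies $\mathcal O(D'_i)\cong\sigma'^*\mathcal L_i$. Hence the $D_i'$ define an $A'$-point of $P$. ∎

## 5. Singularities of $S$ via deformation to the normal cone

For a subscheme $Z$ of a smooth affine variety $T$, with ideal $I$, write
$$\mathcal D(Z,T)=\operatorname{Spec}\mathcal O(T)[t,I/t]$$
for the deformation to the normal cone. Let $\Lambda\subset S_0$ be the torus of points with $(M_v)=[\Gamma]$ and $u=0$. Let $s_0\in\Lambda$ be the point where all $\lambda_{pL}=1$.

**Proposition 5.1.**

1. *We have $S^{\rm main}\cong\mathcal D(Z,T)\times\mathbb G_m^{N-2}$, and $s_0\in S^{\rm main}$.*
2. *There is a dense open subset $\Lambda^\circ\subset\Lambda$ near which $S=S_0$ as schemes. At its points, $S$ has the singularity type of $(Z,[\Gamma])$.*

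*Proof.* Where $t\ne0$, equations (3.1) determine $\lambda$ and $u$. So the coordinate ring of $S^{\rm main}$ is the subring of $\mathcal O(T)[t_v^{\pm1}]$ generated over $\mathcal O(T)$ by the $t_v$, the $(t_p/t_L)^{\pm1}$, and the entries of the $\phi_{pL}/t_L$. As the incidence graph is connected, this ring is $\mathcal O(T)[t,I/t][(t_v/t)^{\pm1}]$. The point $s_0$ lies on the curve
$$\Delta=\{(M_v)=[\Gamma],\ t_v=t\text{ for all }v,\ \lambda=1,\ u=0\}\subset S.$$

For (2), choose three lines of $\Gamma$ forming a triangle. Going around its six flags gives $t(\lambda_\triangle-1)=0$, where $\lambda_\triangle$ is the alternating product of the six $\lambda_{pL}$. We take $\Lambda^\circ=\{\lambda_\triangle\ne1\}$. ∎

**Lemma 5.2.** *Every type $\tau$ defined over $\mathbb Q$ is the type of $(Z,[\Gamma])$ for some configuration $\Gamma$.*

*Proof.* A triangle gives the smooth type, so assume that $\tau$ is singular.

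We use the scheme-theoretic Mnëv theorem of Lee and Vakil [LV]. It states that every pointed scheme of finite type over $\mathbb Z$ is the target of a smooth pointed morphism from an incidence scheme. Such a scheme parametrizes distinct points and distinct lines in $\mathbb P^2$ with prescribed incidences and non-incidences, where four points are a fixed frame and any two lines meet at a marked point. Spreading out and passing to complex points, we find $\tau$ on an incidence scheme.

Releasing the frame, and forgetting the points that lie on fewer than two lines, only changes smooth factors. The lines are not all concurrent, since $\tau$ is singular. This proves the case $r=2$.

For $r>2$, choose a triangle in $\Gamma$. In any deformation of $\Gamma$, over any local base, its vertices span a plane containing its sides. Every other line meets the sides in at least two distinct marked points, so it also lies in this plane. Hence $Z$ is locally the product of the planar realization space and a Grassmannian. ∎

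The next lemma is the source of the second part of Theorem 1.1.

**Lemma 5.3.** *Let $\tau$ be a reduced, equidimensional, singular type defined over $\mathbb Q$. There is a subscheme $Z_1$ of an affine space $T_1$ over $\mathbb Q$ such that $\tau$ appears on $\mathcal D(Z_1,T_1)$ at a point with $t=0$.*

*Proof.* Represent $\tau$ by $(W,w)$, where $W$ is affine over $\mathbb Q$. After shrinking, $W$ is reduced of pure dimension $e$. Choose a Noether normalization $\mathbb Q[x]\subset\mathcal O(W)$, where $x=(x_1,\dots,x_e)$. Choose $z\in\mathcal O(W)$ generating the étale $\mathbb Q(x)$-algebra $\mathcal O(W)\otimes\mathbb Q(x)$.

The minimal polynomial $g\in R=\mathbb Q[x,z]$ of this element is monic and coprime to $g'=\partial g/\partial z$. The scheme $W$ is finite and birational over $W'=V(g)$. By the classical trace formula, $g'\mathcal O(W)\subset\mathcal O(W')$. Hence
$$\mathcal O(W)=\mathcal O(W')[h_1/g',\dots,h_k/g']$$
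for some $h_i\in R$. Since $w$ is a singular point, $g'(w)=0$.

Let $T_1=\operatorname{Spec}R$, and let $Z_1$ be defined by
$$I=(g'^2,\ g,\ g'h_1,\dots,g'h_k).$$
The hypersurface $Q=\{g=qg'^2\}\subset\operatorname{Spec}R[q]$ has coordinate ring $R[g/g'^2]$, because $g$ and $g'$ are coprime. Put
$$\widetilde Q=\operatorname{Spec}R[I/g'^2]=\operatorname{Spec}\mathcal O(Q)[h_1/g',\dots,h_k/g'].$$
We claim that $\tau$ appears on $\widetilde Q$.

Introduce a variable $\theta$. Taylor's formula gives $\alpha_1,\alpha_2\in R[\theta]$ such that
$$g(z+\theta g')=g+g'^2\theta(1+\theta\alpha_1),\qquad g'(z+\theta g')=g'(1+\theta\alpha_2),$$
and it gives $h_i(z+\theta g')\equiv h_i \pmod{g'}$. Define
$$\Phi(x,z,\theta)=\Big(x,\ z+\theta g',\ \frac{\theta(1+\theta\alpha_1)}{(1+\theta\alpha_2)^2}\Big).$$
This map to $\operatorname{Spec}R[q]$ is defined and étale near $\theta=0$, and $\Phi^*(g-qg'^2)=g$. So it restricts to an étale map from a neighborhood of $W'\times0$ in $W'\times\mathbb A^1$ to $Q$.

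The map $\Phi$ pulls back each of the ideals $(g')$ and $(g',h_1,\dots,h_k)$ to the ideal with the same generators. Affine blow ups commute with flat base change. We therefore get an étale map from a neighborhood of $W\times0$ in $W\times\mathbb A^1$ to $\widetilde Q$. This proves the claim, at a point where $g'=0$.

Finally, the open subset of $\mathcal D(Z_1,T_1)$ where $g'^2/t$ is invertible is $\widetilde Q\times\mathbb G_m$. On it, $t$ vanishes wherever $g'$ does. ∎

**Theorem 5.4.** *Every reduced equidimensional type $\tau$ defined over $\mathbb Q$ appears on $S^{\rm main}$, at a point of $S_0$, for some configuration $\Gamma$.*

*Proof.* A triangle gives the smooth type. Otherwise take $Z_1\subset T_1$ as in Lemma 5.3, and let $x\in Z_1(\mathbb C)$ be the image of the point found there. By Lemma 5.2, choose $\Gamma$ such that $(Z,[\Gamma])$ has the type of $(Z_1,x)$. By Proposition 5.1, it suffices to show that the set of types on $\mathcal D(Z_1,T_1)$ over $(x,t=0)$ depends only on the type of $(Z_1,x)$.

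Replacing $(Z_1,T_1)$ by $(Z_1\times\mathbb A^1,T_1\times\mathbb A^1)$ or by $(Z_1\times0,T_1\times\mathbb A^1)$ multiplies $\mathcal D$ by $\mathbb A^1$, and does not change this set. Apply these operations to both pairs. We may then assume that $\widehat{\mathcal O}_{Z_1,x}\cong\widehat{\mathcal O}_{Z,[\Gamma]}$ and $\dim T_1=\dim T$, so the isomorphism lifts to $\widehat{\mathcal O}_{T_1,x}\cong\widehat{\mathcal O}_{T,[\Gamma]}$.

The formation of $\mathcal D$ commutes with the flat base change to these completions. This base change preserves the complete local rings over the closed point, and the result follows. ∎

## 6. Singularities of the moduli of hypersurfaces

Fix $\Gamma$, and put $\mathcal A=\bigotimes_{v\in\Gamma_0}H_v$. Write $d=mN+j$ with $0\le j<N$, and set
$$\mathcal L=\mathcal A^m\otimes H_0^j.$$
This bundle restricts to $\mathcal O(d)$ on the smooth fibers.

Since $S$ is of finite type, Serre vanishing gives an integer $m_0$ such that, for every fiber $X$, every $m\ge m_0$ and every $j$:

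* $\omega_X\otimes\mathcal A^{m_0}$ is ample;
* $\mathcal L$, $\omega_X\otimes\mathcal L$ and $\Omega_X\otimes\omega_X\otimes\mathcal L$ have no higher cohomology;
* $m_0>2h^0(X,T_X)$.

Assume that $\beta d\ge C:=N(m_0+1)$, so that $m\ge\beta m\ge m_0$. Let $P\to S$ be the space of Corollary 4.3 for the single bundle $\mathcal L$. For $(X,D)\in P$, the pair $(X,\beta D)$ is stable. By adjunction, $D$ is a simple normal crossing variety with ample canonical bundle.

Let $\mu$ denote either of the two moduli maps
$$(X,D)\mapsto(X,\beta D)\quad(r\ge2),\qquad\qquad(X,D)\mapsto D\quad(r\ge3).$$
In the second case we take $\beta=1$.

**Proposition 6.1.** *The morphism $\mu$ is smooth, and the preimage of the main component is $P\times_SS^{\rm main}$.*

*Proof.* For pairs, smoothness follows from Corollary 4.3 and Lemma 2.2. For $r\ge3$, Serre duality gives
$$\operatorname{Ext}^2(\Omega_X,\mathcal L^{-1})=H^{r-2}(\Omega_X\otimes\omega_X\otimes\mathcal L)^*=0,$$
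and likewise $H^0(\mathcal L^{-1})=H^1(\mathcal L^{-1})=0$. By Lemma 2.3, any lift of a deformation of $D$ extends to a lift of the pair. The lifted divisor is flat, hence relative Cartier, and Corollary 4.3 applies.

Over $S\setminus S_0$, the divisor $D$ is a smooth hypersurface of degree $d$. Over $S_0$, both $X$ and $D$ are singular, because $D$ is ample and so meets the double locus. Thus the preimage of the locus of smooth hypersurfaces is the set $\{t\ne0\}$. Reduced closures commute with smooth pullback, which gives the second assertion. ∎

To pass to the coarse spaces we must control automorphisms.

**Lemma 6.2.** *Let $s\in S^{\rm main}$, and let $(X,D)$ be a general point of $P$ over $s$. Then $\operatorname{Aut}(X,D)$ is trivial. If $r\ge3$, so is $\operatorname{Aut}(D)$.*

*Proof.* Let $G$ be the linear algebraic group of automorphisms of $X$ preserving the class of $\mathcal L$, and put $k=\dim G+1$. Then $2k\le m+1$, so $\mathcal L$ separates any $2k$ distinct points.

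For $1\ne\gamma\in G$, choose points $x_1,\dots,x_k$ such that all the $x_i$ and $\gamma x_i$ are distinct. An eigensection of $\gamma$ that vanishes at $x_i$ also vanishes at $\gamma x_i$. Hence each eigenspace in $H^0(\mathcal L)$ has codimension at least $k>\dim G$. So a general $D$ is fixed by no nontrivial element.

Now let $r\ge3$ and $\gamma\in\operatorname{Aut}(D)$. Choose an arc in $P$ through $(X,D)$ on which $t\not\equiv0$. It gives a family $D_1\subset X_1$ over $\mathbb C[[\epsilon]]$. Since $\mu$ is smooth, there is a second arc through $(X,D)$, giving $D_2\subset X_2$, and an isomorphism $D_1\cong D_2$ that restricts to $\gamma$ on the central fiber.

The generic fiber of $D_2$ is smooth, so both generic fibers are smooth hypersurfaces of degree $d>r+1$. Their Picard groups are torsion free, and their canonical bundles are $\mathcal O(d-r-1)$. The isomorphism therefore preserves $\mathcal O(1)$ and extends to the ambient projective spaces.

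By separatedness of the moduli of stable pairs, it extends to $(X_1,D_1)\cong(X_2,D_2)$. Thus $\gamma$ extends to an automorphism of $(X,D)$, and is trivial. ∎

**Theorem 6.3.** *Theorems 1.1 and 1.3 hold.*

*Proof.* For part (2), choose $\Gamma$ and $s\in S^{\rm main}\cap S_0$ as in Theorem 5.4, and let $z\in P$ be general over $s$. Both $P\to S$ and $\mu$ are smooth. By Proposition 6.1, the main component has type $\tau$ at $\mu(z)$. This point has no automorphisms by Lemma 6.2.

For part (1), choose $\Gamma$ as in Lemma 5.2. The scheme $P\times_S\Lambda$ is irreducible and contains the points over $s_0\in S^{\rm main}$. So it maps into the connected component containing the smooth hypersurfaces.

Having no automorphisms is an open condition, which holds at a general point over $s_0$. Hence it holds at some point $z$ over $\Lambda^\circ$. By Propositions 5.1 and 6.1, the moduli stack has type $\tau$ at $\mu(z)$.

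In both cases the stack is isomorphic to its coarse space near $\mu(z)$. ∎

## 7. Singularities of the moduli of line arrangements

The scheme $M=\overline M(\mathbb P^2,n)$ is defined as a multigraded Hilbert scheme. To apply our results we must show that it contains the deformations we have constructed. We recall what we need from [HKT, Theorem 1.1 and §§2–5].

Let $R$ be the $\mathbb Z^n$-graded coordinate ring of the Grassmannian $G(3,n)$, with Plücker coordinates $\pi_I$. Let $G_e$ be the locus of subspaces containing $(1,\dots,1)$.

* **(H1)** For $A$ local, the $A$-points of $M$ are the graded ideals $\mathfrak a\subset R\otimes A$ whose quotient is free of rank one in each degree $\alpha$ with $R_\alpha\ne0$. The associated surface is $V(\mathfrak a)\cap G_e$, and its divisor $B_i$ is cut out by the $\pi_I$ with $i\notin I$. These are flat over $A$. The Plücker bundle restricts to $\omega(B)$, where $B=\sum B_i$.
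* **(H2)** The scheme $M$ is projective, and its map to the stack of stable pairs is a closed immersion.
* **(H3)** For $A=\mathbb C$, the scheme $V(\mathfrak a)$ is a union of normal toric varieties, indexed by the cells of a subdivision of the hypersimplex. Components and double curves of the surface correspond to maximal cells and interior walls. Their general points lie in the corresponding torus orbits.
* **(H4)** For lines $f_i=0$ in general position, and with $\Omega$ the Euler form on $\mathbb P^2$, the coordinate $\pi_{ijk}$ restricts to
$$d\log\frac{f_i}{f_k}\wedge d\log\frac{f_j}{f_k}=\det(f_i,f_j,f_k)\,\frac{\Omega}{f_if_jf_k}.\tag{7.1}$$

Take $r=2$ and $n\ge Nm_0$. Choose $\mathcal L_1,\dots,\mathcal L_n$ among the $H_v$, using each one at least $m_0$ times. The space $P$ of Corollary 4.3 then parametrizes stable pairs $(X,\sum B_i)$. Over $t\ne0$ these are lines in general position. Fix $z_0=(X,B)\in P$ over $s_0$.

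**Proposition 7.1.** *A neighborhood of $z_0$ in $P\times_SS_0$ maps to $M$.*

*Proof.* By (H2), it suffices to treat the deformation $(X_A,B_A)$ given by an Artinian point of $P\times_SS_0$ centered at $z_0$.

*Step 1: the central fiber.* Lift the curve $\Delta$ of Proposition 5.1 to $P$ near $z_0$. This gives a smoothing of $(X,B)$ with smooth total space. By uniqueness of stable limits, $(X,B)$ is the pair of a point $\mathfrak a_0\in M$.

For each component $X_w$, let $f_i^w\in V_w^*$ be the limit of the equation of the $i$-th line, scaled to be nonzero. Its divisor on $X_w$ is $B_i|_{X_w}$ plus a combination of double curves. By continuity, $\pi_{ijk}$ restricts on $X_w$ to the form (7.1) built from the $f_i^w$. The boundary of $X_w$, consisting of the double curves and $B|_{X_w}$, has normal crossings and rational components.

*Step 2: lifting the forms.* Since $t=0$ on $A$, the components and their boundary curves deform to smooth families over $A$. Take the same combination of boundary curves as in the divisor of $f_i^w$. Because $H^1(X_w,\mathcal O)=0$, it is the divisor of a section of $H_w$ on $X_{w,A}$. So $f_i^w$ lifts to $V_w^*\otimes A$ with the same multiplicities along the boundary. Define $\omega_I^w$ on $X_{w,A}$ by (7.1).

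The iterated residues of $\omega^w_I$ at the crossings of the boundary are integers determined by these multiplicities, so they are the same as over $\mathbb C$. A logarithmic 1-form on $\mathbb P^1_A$ is determined by its residues, and $X_{w,A}$ has no regular 2-forms. Two conclusions follow:

* the $\omega_I^w$ have opposite residues along the double curves, so they glue to a section $\omega_I$ of $\omega_{X_A/A}(B_A)$;
* if $\omega_I^w$ vanishes over $\mathbb C$, then it vanishes over $A$.

By (7.1), the $\omega_I$ define a morphism $X_A\to G_e$. Let $\Theta$ be the ring map on $R\otimes A$ that sends $\pi_I$ to $\omega_I$.

*Step 3: the ideal.* Suppose that $R_\alpha\ne0$, and choose a monomial $\nu\in R_\alpha$ not in $\mathfrak a_0$. By (H3), $\nu$ is nowhere zero on the orbit of any cell whose cone contains $\alpha$. On the other orbits, every monomial of degree $\alpha$ vanishes.

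Let $\nu'$ be another monomial of degree $\alpha$. If the cone over the cell of $w$ does not contain $\alpha$, then $\Theta(\nu)$ and $\Theta(\nu')$ vanish on $X_{w,A}$ by Step 2. If it does, then (7.1) gives
$$\Theta(\nu')=\kappa_w\Theta(\nu)\quad\text{on }X_{w,A}$$
for some $\kappa_w\in A$.

The maximal cells of the second kind are connected through walls whose cones contain $\alpha$. On the corresponding double curves $\Theta(\nu)$ is generically invertible, so all the $\kappa_w$ are equal. Thus $\Theta(R_\alpha\otimes A)$ is free of rank one, generated by $\Theta(\nu)$. The kernels of $\Theta$ in the various degrees form an $A$-point $\mathfrak a$ of $M$ lifting $\mathfrak a_0$.

We get a morphism $X_A\to V(\mathfrak a)\cap G_e$ of flat $A$-schemes. It is an isomorphism on the central fiber, and hence an isomorphism. For $i\notin I$, the form $\omega_I$ has no pole along $B_{i,A}$. So $B_{i,A}$ is contained in the $i$-th divisor of (H1), and by flatness they are equal. ∎

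**Theorem 7.2.** *Every type $\tau$ defined over $\mathbb Q$ appears on $\overline M(\mathbb P^2,n)$ for all large $n$.*

*Proof.* Choose $\Gamma$ as in Lemma 5.2. Since $P\times_S\Lambda$ is irreducible, the neighborhood in Proposition 7.1 contains a point $z$ over $\Lambda^\circ$. Near $z$ we have $P=P\times_SS_0$, so a neighborhood of $z$ in $P$ maps to $M$.

This map is smooth at $z$. Indeed, a lift in $M$ along a small extension gives a flat lift of the pair. By Corollary 4.3 it is induced by a lift in $P$, whose image is the given point of $M$ by (H2). By Proposition 5.1, $M$ has type $\tau$ at the image of $z$. ∎
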